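# A short proof that the information-plus-noise law has a continuous density, analytic where positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Hu, Bai and Silverstein proved that the limiting spectral distribution of general information-plus-noise matrices has a continuous density away from zero, analytic wherever it is positive. We give a short proof from the defining equations. A single lower bound on a $2\times2$ Jacobian shows that the Stieltjes transform satisfies $|m'(z)|\le C(\operatorname{Im}z)^{-2/3}$. Integration gives the boundary values and their continuity, and the same Jacobian bound gives analyticity. The original signal-to-noise hypothesis is not needed. Two supplements reprove the support criterion and remove all moment assumptions.

## 1. The theorem

Let
$$B_n=\frac1N(R_n+T_n^{1/2}X_n)(R_n+T_n^{1/2}X_n)^*,\qquad n/N\to c\in(0,1].$$
Here $X_n$ is $n\times N$ with independent standardized entries satisfying a Lindeberg condition. The deterministic matrices $R_nR_n^*/N$ and $T_n\ge0$ commute, and the empirical law of their paired eigenvalues $(s,t)$ converges to a probability measure $H$.

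Let $F$ be the limiting spectral distribution of $B_n$. For $z$ in the upper half-plane $\mathbb C^+$, put
$$\underline F=(1-c)\delta_0+cF,\qquad m(z)=\int_{[0,\infty)}\frac{d\underline F(\lambda)}{\lambda-z},$$
and write $\langle\varphi\rangle=c\int\varphi\,dH$. The law $F$ is described by the system [1, 2]
$$zm=c-1-\Big\langle\frac1D\Big\rangle,\qquad z+\frac1g=\Big\langle\frac tD\Big\rangle,\qquad D=1+sg+tm, \tag{1}$$
where $g:\mathbb C^+\to\mathbb C^+$ is holomorphic. Our $m,g$ are the $\underline m,\underline g$ of [1].

This description of $F$ is the starting point, here as in [1]. We do not reprove the convergence of the empirical spectral distributions, and we use nothing about $F$ except (1).

**Theorem 1.** *Suppose that $0<c\le1$ and*
$$\int(t+t^{-1})\,dH<\infty. \tag{2}$$

1. *The functions $m$ and $g$ extend continuously to $\mathbb C^+\cup(\mathbb R\setminus\{0\})$, and the extensions are locally $1/3$-Hölder. At each real $x\ne0$ we have $g(x)\neq0$, and (1) holds with absolutely convergent integrals.*
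2. *On $\mathbb R\setminus\{0\}$, the measure $\underline F$ has the continuous density $f=\pi^{-1}\operatorname{Im}m$. Hence $F$ has density $f/c$ there.*
3. *The density is real analytic near every point where it is positive.*

### Previous results

Silverstein and Choi [3] proved continuity and analyticity of the density when there is no signal. Dozier and Silverstein [4] treated constant $t$.

For the system (1), the result is the main theorem of Zhou, Hu, Bai and Silverstein [1, Section 2]. It is Theorem 1 without the Hölder estimate, under the further hypothesis
$$\int (s/t)\,dH\le 1/c. \tag{SNR}$$
Their introduction also assumes that $H$ has bounded support. They express the hope that (SNR) can be avoided.

The exponent $1/3$ is familiar from Biane [5], from Ajanki, Erdős and Krüger [6], and from later work on Dyson equations [8, 9]. The regularity theorems of [8, 9] do not apply directly here. The first concerns centered matrices. The second assumes a flatness condition, which fails for the Hermitian linearization of $B_n$.

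Recently Hu, Hu and Bai [10], in their work on local laws for noncentral sample covariance matrices, obtained $1/3$-Hölder extensions to the positive half-line and analyticity of the density where it is positive. They first prove Hölder continuity of the imaginary parts, and then pass through the representing measures to recover the transforms. Our comparison with [10] is limited to that part of their argument. We claim no novelty for the exponent $1/3$, nor for dropping (SNR) in any case their hypotheses cover.

### What is new

The contribution is the proof, which is complete in Section 2.

The proof in [1] bounds $|m|$ from below, which is where (SNR) enters, and then bounds four auxiliary integrals. It next proves that subsequential boundary limits are unique. This requires comparing two solutions, treating real and nonreal limits separately, and analysing equality in a chain of Cauchy–Schwarz inequalities. Continuity is then quoted from [3], and a further argument gives analyticity.

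We need no lower bound on $|m|$, no comparison of two solutions and no equality cases. One estimate, (10) below, gives existence of the boundary values, continuity and analyticity. Because it bounds $m'$ and $g'$ by an integrable function, the passage through imaginary parts and representing measures in [10] is also unnecessary.

Section 3 gives a short proof of the other analytic results of [1]. Section 4 shows that all the results hold for every $H$ with $t>0$ almost surely. Neither section is needed for Theorem 1.

Three ideas are borrowed. The inequality $qr<pw$ below is the inequality $V<|z|$ of [1], which we rederive. Working with $\sqrt z$ is the usual symmetrization for Gram matrices [7, 8]. Extracting a stability bound from the phases of the integrands follows [6, 7].

## 2. Proof of Theorem 1

Write $\eta=\operatorname{Im}z$. Fix $L>1$ and let
$$\Omega=\{z\in\mathbb C^+:L^{-1}\le|z|\le L\}.$$
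The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $z\in\Omega$ and of $(s,t)$.

We begin with two observations. First,
$$1\le |D|+s|g|+t|m|. \tag{3}$$
Together with $|D|\ge s\operatorname{Im}g+t\operatorname{Im}m$, this shows that $|D|/(1+s+t)$ is bounded below when $(m,g)$ ranges over a compact subset of $(\mathbb C^+)^2$. So the integrals in (1) are holomorphic in $(m,g)\in(\mathbb C^+)^2$ and may be differentiated under the integral sign.

Second, $\langle1/D\rangle+g\langle s/D\rangle+m\langle t/D\rangle=c$. Given the second equation of (1), the first is therefore equivalent to
$$m=g-g^2\langle s/D\rangle. \tag{4}$$
In particular, $g=m$ if $s=0$ almost surely.

### Step 1. Imaginary parts

Let $\zeta=\sqrt z$ lie in the first quadrant, and set
$$\gamma=\operatorname{Im}\zeta,\qquad \alpha=\operatorname{Im}(\zeta m),\qquad\beta=\operatorname{Im}(\zeta g).$$
Then $\operatorname{Im}(\zeta D)=\gamma+s\beta+t\alpha$. Since $\eta\le2\gamma|z|^{1/2}$, the definition of $m$ gives $\alpha>0$ and
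$$\alpha=\gamma\int\frac{\lambda+|z|}{|\lambda-z|^2}\,d\underline F(\lambda)\ \ge\ \tfrac12|z|^{1/2}\,\eta\,|m'(z)|. \tag{5}$$

Define
$$p=|z|-\Big\langle\frac{t}{|D|^2}\Big\rangle,\quad q=\Big\langle\frac{s}{|D|^2}\Big\rangle,\quad r=\Big\langle\frac{t^2}{|D|^2}\Big\rangle,\quad w=\frac1{|g|^2}-\Big\langle\frac{st}{|D|^2}\Big\rangle .$$
Take the imaginary part of the second equation of (1). Then divide each equation of (1) by $\zeta$ and take imaginary parts. This gives
$$\begin{aligned}
w\operatorname{Im}g&=\eta+r\operatorname{Im}m,\\
w\beta-r\alpha&=\gamma\big(|z|+\langle t/|D|^2\rangle\big),\\
p\alpha-q\beta&=\gamma\big(1-c+\langle1/|D|^{2}\rangle\big).
\end{aligned} \tag{6}$$
All three right sides are positive. Reading the lines in order, we get $w>0$, $\beta>0$ and $p>0$. Moreover,
$$r\alpha<w\beta,\qquad q\beta<p\alpha,\qquad\text{and hence}\qquad qr<pw. \tag{7}$$

### Step 2. Boundedness

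Since $p>0$, we have $\langle t/|D|^2\rangle<|z|$. By Cauchy–Schwarz, for every Borel set $A$,
$$\Big\langle \mathbf 1_A\frac{1+t}{|D|}\Big\rangle^2\le|z|\,\Big\langle \mathbf 1_A\frac{(1+t)^2}{t}\Big\rangle .$$
So (2) implies:

**(UI)** *The functions $(1+t)/D$, for $z\in\Omega$, are uniformly $H$-integrable.*

Apart from ensuring $t>0$ almost surely, this is the only use of (2). By (UI) and (1), $m$ and $1/g$ are bounded on $\Omega$.

Now take $z_k\in\Omega$ with $z_k\to x$, $m(z_k)\to m_0$ and $g(z_k)\to g_0$. Here $g_0\ne0$, and we allow $g_0=\infty$. The functions $1/D$ converge pointwise, in the Riemann sphere, to a function $u(s,t)$. By Fatou's lemma, $u$ is finite almost everywhere. Uniform integrability lets us pass to the limit in (1):
$$xm_0=c-1-\langle u\rangle,\qquad x+1/g_0=\langle tu\rangle. \tag{8}$$

Suppose $g_0=\infty$. Then $u=0$ on $\{s>0\}$, and $(1+tm_0)u=1$ almost everywhere on $\{s=0\}$. By (8),
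$$cH(s=0)=\langle(1+tm_0)u\rangle=c-1\le0 .$$
Thus $u=0$ almost everywhere, and (8) gives $x=0$. This contradicts $|x|\ge L^{-1}$.

Hence $g$ is bounded on $\Omega$, and (8) says that every boundary limit of $(m,g)$ solves (1).

It follows that $|D|\lesssim1+s+t$. So $r\gtrsim1$, and also $q\gtrsim1$ unless $s=0$ almost surely. By (7), $\beta\lesssim\alpha$; in the exceptional case this holds because $g=m$. Using (7) again, together with $w\le|g|^{-2}$ and $p\le|z|$, we obtain
$$\beta\lesssim\alpha,\qquad 1\lesssim r\lesssim w\lesssim1,\qquad q\lesssim1. \tag{9}$$

### Step 3. The Jacobian

Write (1) as $\Phi=0$, where
$$\Phi(z,m,g)=\big(zm+1-c+\langle1/D\rangle,\ \ \langle t/D\rangle-z-1/g\big).$$
The Jacobian matrix of $\Phi$ in $(m,g)$ is $\begin{pmatrix}P&-Q\\-R&W\end{pmatrix}$, with
$$P=z-\Big\langle\frac t{D^2}\Big\rangle,\quad Q=\Big\langle\frac s{D^2}\Big\rangle,\quad R=\Big\langle\frac{t^2}{D^2}\Big\rangle,\quad W=\frac1{g^2}-\Big\langle\frac{st}{D^2}\Big\rangle .$$
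The triangle inequality gives $|Q|\le q$, $|R|\le r$ and $w\le|W|\le2|g|^{-2}$.

For $P$ we use the identity $\operatorname{Re}(v^2)=|v|^2-2(\operatorname{Im}v)^2$ with $v=1/(\zeta D)$. Since $|\operatorname{Im}v|\ge t\alpha/(|z||D|^2)$,
$$|P|\ge|z|\operatorname{Re}\big(1-\langle tv^2\rangle\big)=p+2|z|\big\langle t(\operatorname{Im}v)^2\big\rangle\ge p+\frac{2\alpha^2}{|z|}\Big\langle\frac{t^3}{|D|^4}\Big\rangle .$$
The last integral is $\gtrsim1$, because $|D|\lesssim1+s+t$. By (7) and (9), the determinant $J=PW-QR$ therefore satisfies
$$|J|\ \ge\ |P|w-qr\ \ge\ (|P|-p)\,w\ \gtrsim\ \alpha^2. \tag{10}$$

### Step 4. Continuity

Differentiating (1) in $z$ gives
$$Pm'-Qg'=-m,\qquad Wg'-Rm'=1 .$$
So $Jm'=Q-mW$, which is bounded on $\Omega$. By (5) and (10),
$$\eta^2|m'|^3\lesssim\alpha^2|m'|\lesssim1.$$
Since $g'=(1+Rm')/W$, we conclude from (9) that
$$|m'(z)|+|g'(z)|\lesssim\eta^{-2/3}. \tag{11}$$

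Let $I\subset\mathbb R\setminus\{0\}$ be a compact interval. Take $z_1,z_2\in I+i(0,1]$ and put $h=|z_1-z_2|$. The polygonal path
$$z_1\to z_1+ih\to z_2+ih\to z_2$$
lies in $\Omega$ for an $L$ depending only on $I$. Integrating (11) along it gives
$$|m(z_1)-m(z_2)|+|g(z_1)-g(z_2)|\lesssim 2\int_0^h y^{-2/3}\,dy+h\cdot h^{-2/3}=7h^{1/3}.$$
Thus $m$ and $g$ extend to $I$ as $1/3$-Hölder functions. Together with Step 2, this proves part 1.

In particular, $\operatorname{Im}m(x+i\eta)\to\operatorname{Im}m(x)$ uniformly on $I$. The Stieltjes inversion formula now gives part 2.

### Step 5. Analyticity

Suppose $f(x)>0$, so that $x>0$. As $z\to x$,
$$\alpha\to\sqrt x\,\operatorname{Im}m(x)>0,\qquad \beta\to\sqrt x\,\operatorname{Im}g(x).$$
Since $\beta>r\alpha/w\gtrsim\alpha$, we have $\operatorname{Im}g(x)>0$. So $\Phi$ is holomorphic near $(x,m(x),g(x))$, and by (10) its Jacobian determinant is nonzero there.

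The holomorphic implicit function theorem gives a locally unique holomorphic solution of $\Phi=0$ on a disc around $x$. By continuity, it agrees with $(m,g)$ on the closed upper half of a smaller disc. Hence $f=\pi^{-1}\operatorname{Im}m$ is real analytic near $x$. ∎

### Two remarks on the formulation

**The divided form of (1).** In [1] the first equation is divided by $m$. Under (SNR), this form also holds on the boundary, because $m(x)\neq0$. Indeed, if $m(x)=0$, then (4) and Cauchy–Schwarz give
$$1=|g\langle s/D\rangle|^2\le\langle s/t\rangle\cdot|g|^2\langle st/|D|^2\rangle.$$
The first factor is at most $1$ by (SNR). By Fatou's lemma, the second is at most $\liminf_{z\to x}(1-|g|^2w)$, which is less than $1$ by Step 2. This is a contradiction.

**Holomorphy of $g$ is automatic.** It suffices to assume that for each $z\in\mathbb C^+$ some $g(z)\in\mathbb C^+$ solves (1). This value is a fixed point of
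$$v\mapsto-\Big(z-\Big\langle \frac{t}{1+sv+tm(z)}\Big\rangle\Big)^{-1}.$$
The expression in parentheses has imaginary part at least $\eta$ and modulus at most $|z|+1/\operatorname{Im}m(z)$. So the map sends $\mathbb C^+$ into a compact subset of $\mathbb C^+$. By the Schwarz–Pick lemma, its iterates starting at $i$ converge to $g(z)$. They are holomorphic in $z$ and bounded by $1/\eta$, so $g$ is holomorphic.

## 3. The support

For $x_0>0$, write $m_0=m(x_0)$ and $g_0=g(x_0)$. Consider the condition
$$m_0,g_0\in\mathbb R\quad\text{and}\quad\inf_{(s,t)\in\operatorname{supp}H}\frac{|1+sg_0+tm_0|}{1+s+t}>0. \tag{S}$$
When $H$ has bounded support, the inequality just says that $sg_0+tm_0\ne-1$ on $\operatorname{supp}H$. This is the condition used in [1, Section 3].

**Theorem 2.** *Under the hypotheses of Theorem 1, $F(\{0\})=0$, and the following hold for every $x_0>0$.*

*(a) If $x_0\notin\operatorname{supp}F$, then $m$ and $g$ continue holomorphically across $x_0$, and (S) holds. Moreover, $V=\langle t/|D|^2\rangle+qr/w$ satisfies $V<x_0$ at $x_0$.*

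*(b) Suppose (S) holds. Near $(x_0,m_0,g_0)$, the solutions $(z,m,g)$ of (1) form a curve $(X(g),M(g),g)$, where $X$ and $M$ are holomorphic and real on the real axis. We have $x_0\notin\operatorname{supp}F$ if and only if $X'(g_0)\ne0$, and in that case $X'(g_0)>0$.*

In part (a), one application of Tonelli's theorem replaces the construction of nested squares in [1].

**Proof.** By (1), $cF(\{0\})$ is the limit of $\langle1/D\rangle$ as $z=i\eta\to0$. If it were positive, then $|D|\ge t\operatorname{Im}m(i\eta)\to\infty$ almost everywhere. Also $|D|\ge\gamma/|\zeta|=2^{-1/2}$ on the imaginary axis. Dominated convergence would then make the limit zero. Hence $F(\{0\})=0$.

(a) Choose $h>0$ so that $I=[x_0-h,x_0+h]$ lies in $(0,\infty)\setminus\operatorname{supp}F$. On a real neighbourhood of $I$, the function $m$ is real. So is $g$, because $0<\beta\lesssim\alpha$. Both continue holomorphically by Schwarz reflection. As they map $\mathbb C^+$ into itself, their derivatives on $I$ are positive, say at least $k>0$.

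By Fatou's lemma, $\langle t/D(x)^2\rangle\le x$ for every $x\in I$. Integrating in $x$ and applying Tonelli's theorem, we get
$$\int_I\frac{dx}{D(x)^2}<\infty\qquad\text{for $H$-almost every }(s,t).$$
For such $(s,t)$, the smooth function $x\mapsto D(x)$ has no zero in $I$. Its derivative is at least $k(s+t)$, so
$$|D(x_0)|\ge kh(s+t).$$
This inequality extends to $\operatorname{supp}H$ by continuity. Together with (3), it gives (S).

By (S) and dominated convergence, $p,q,r,w$ are continuous at $x_0$. For $z\in\mathbb C^+$, (6) and (7) give
$$|z|-V=p-\frac{qr}w\ge\frac{p\alpha-q\beta}\alpha\ge\frac\gamma\alpha\Big\langle\frac1{|D|^2}\Big\rangle .$$
By (5), $\alpha/\gamma$ stays bounded as $z\to x_0$. So the right side stays bounded away from zero, and $V<x_0$ at $x_0$.

(b) By (S), the integrals in (1) and (4) are holomorphic near $(m_0,g_0)$. At that point,
$$\partial_m\big(m-g+g^2\langle s/D\rangle\big)=g_0^2\,w(x_0),$$
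which is positive by (9). The implicit function theorem solves (4) as $m=M(g)$, and the second equation of (1) then gives $z=X(g)$. Both functions are real on the real axis.

By Theorem 1, for real $x$ near $x_0$ we have
$$m(x)=M(g(x)),\qquad X(g(x))=x.$$
If $X'(g_0)\ne0$, then $g=X^{-1}$ is real near $x_0$. So is $m$, and the density vanishes there. Conversely, if $x_0\notin\operatorname{supp}F$, part (a) allows us to differentiate, which gives $X'(g_0)=1/g'(x_0)>0$. ∎

## 4. No moment assumption is needed

**Theorem 3.** *Theorems 1 and 2 remain true when (2) is replaced by $H(t>0)=1$.*

Some assumption on the noise is necessary, since $H=\delta_{(1,0)}$ gives $F=\delta_1$.

**Proof.** Only (UI) needs a new proof. Put $b=\langle1/|D|^2\rangle$. It is enough to show $b\lesssim1$ and $r\lesssim1$, because then $(1+t)/D$ is bounded in $L^2(H)$. Step 1 gives
$$\langle t/|D|^2\rangle\le|z|,\qquad qr\le|z|/|g|^2. \tag{12}$$

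*The bound on $b$.* Let $\mu=1+|m|$. We claim that $|g|r\gtrsim\mu^{-2}$. If $\frac12\le|zg|\le2$, this follows from $|D|\lesssim\mu(1+s+t)$. Otherwise, (1) and Cauchy–Schwarz give
$$|g|r\ge|g|\,\Big|z+\frac1g\Big|^2=|z|\,\frac{|1+zg|^2}{|zg|}\ge\frac{|z|}2 .$$
This proves the claim, and (12) then yields $|g|q\lesssim\mu^2$.

Divide (3) by $|D|^2$ and integrate. This gives $b\le\sqrt b+|g|q+|zm|$, so $b\lesssim\mu^2$. Next, split the first integral in (1) at $t=\varepsilon$ and apply Cauchy–Schwarz to each part:
$$|zm|\le1+\sqrt{b\,H(t\le\varepsilon)}+\sqrt{|z|/\varepsilon}.$$
We have $\sqrt b\lesssim1+|m|$, and $H(t\le\varepsilon)\to0$ as $\varepsilon\to0$. For a small fixed $\varepsilon$, the middle term is therefore at most $\frac12|z|(1+|m|)$. Thus $|m|\lesssim1$ and $b\lesssim1$.

*The bound on $r$.* We claim that $\sqrt r\lesssim1+1/|g|$. If $s=0$ almost surely, then $\alpha=\beta$, and (7) gives $r\le w\le|g|^{-2}$. Otherwise the bound on $m$ gives $q\gtrsim(1+|g|)^{-2}$, and the claim follows from (12).

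Split the second integral in (1) at $t=K$:
$$1/|g|\le|z|+\sqrt{r\,H(t>K)}+\sqrt{K|z|}.$$
For a large fixed $K$, the middle term is at most $\frac12(1+1/|g|)$. Thus $1/|g|\lesssim1$ and $r\lesssim1$. ∎
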